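\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}{\mathtt{OPT}}
\newcommand{\DFVS}{\textsc{DelayedFVS}\xspace}
\newcommand{\RFVS}{\textsc{ReserveFVS}\xspace}

\title{Online Feedback Vertex Set with and without Reservation Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{online feedback vertex set problem} with delayed decisions, a graph
arrives vertex by vertex and must be kept acyclic by irrevocable vertex
deletions. Burjons et al.\ placed its deterministic competitive ratio between
$4$ and $5$ and conjectured that it is $4$. We disprove this conjecture with a
lower bound of $65/16$, and we improve the upper bound to $9/2$.

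For graphs with vertex weights, where we know of no earlier constant bound, we
show that the ratio is exactly $3+2\sqrt2$. We also solve the weighted problem
completely when a vertex may be reserved, instead of deleted, for $\alpha$ times
its weight. The ratio is then $1+(3+2\sqrt2)\alpha$ up to $\alpha\approx0.696$,
it is $(\sqrt2+\sqrt\alpha)^2$ from there up to $\alpha=1$, and it is $3+2\sqrt2$
beyond.

All upper bounds come from one algorithm, which charges a fee for postponing the
removal of a vertex and stops postponing when the fees reach a threshold.
\end{abstract}

\section{Introduction}

An online algorithm has to act on a part of its input before it sees the rest,
and it cannot take its actions back. Its \emph{competitive ratio}~\cite{ST85}
measures how much this handicap can cost in comparison with an optimal solution
computed in hindsight.

Often the handicap shrinks if a decision can be put off for a price.
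B\"ockenhauer, Burjons, Frei, Hromkovi\v{c}, Lotze, and Rossmanith~\cite{BBF}
introduced this idea for the simple knapsack problem under the name
\emph{reservation}. For a fixed fraction of the size of an item, the decision
about this item is deferred. Their algorithms keep reserving until a threshold
test on the accumulated reservations tells them to commit. This turns a problem
with unbounded competitive ratio into one whose ratio is constant and can be
determined exactly. We study reservation costs for a covering problem on graphs.

A \emph{feedback vertex set} of a graph is a set of vertices that meets every
cycle. Finding one of minimum weight is NP-hard, and it can be approximated within
a factor of~$2$~\cite{BBF99,BG96,CGHW98}. These approximation algorithms end by
taking superfluous vertices out of their solution, which an online algorithm
cannot do. If an online algorithm must decide about each vertex on arrival, no
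constant ratio is possible. The problem is therefore studied in the
\emph{delayed-decision} model~\cite{KKKK16,CHLR21}, which is close to the
late-accept model of Boyar et al.~\cite{BFKL}. Here any revealed vertex may be
deleted at any time, and the remaining graph must always be acyclic.

The work closest to ours is by Burjons, Frei, Gehnen, Lotze, Mock, and
Rossmanith~\cite{BFG23}. For unit weights, they proved a lower bound of $4$, and
they obtained an upper bound of $5$ by adapting an offline algorithm of
Bar-Yehuda et al.~\cite{BGNR98}. They left the exact ratio open and stated that
they believe it to be~$4$. With reservations at cost $\alpha$ per vertex, they
proved the bounds $\min\{1+3\alpha,4\}$ and $\min\{1+5\alpha,5\}$. To our
knowledge, these are still the best known bounds, and no constant upper bound is
known for weighted graphs.

More is known when the obstructions have bounded size. The delayed vertex cover
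problem has ratio $\min\{1+2\alpha,2\}$ with reservations~\cite{BFG23}, and under
edge arrivals even fractional algorithms cannot beat~$2$~\cite{TZ26}.
B\"ockenhauer et al.~\cite{BJKS25} gave tight bounds for many other forbidden
subgraphs. In all of these cases it is competitive to delete an entire
obstruction, which is not true for cycles. Reservations have also been studied
for the secretary problem~\cite{BGLMR21} and the general knapsack
problem~\cite{BG25}.

\subsection{Our Contributions}

Table~\ref{tab:results} lists our results, all of which concern deterministic
algorithms. The border between its first two rows is
\[
\alpha_0=\biggl(\frac{\sqrt2+\sqrt{4+2\sqrt2}}{2+2\sqrt2}\biggr)^{2}\approx0.696,
\]
the solution of $1+(3+2\sqrt2)\alpha=(\sqrt2+\sqrt\alpha)^2$. For arbitrary
weights, the bounds are tight for every $\alpha>0$. For unit weights, they refute
the conjectured value $4$ and also rule out the value $5$, but they do not
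determine the exact ratio.

\begin{table}[t]
\caption{Bounds on the competitive ratio. The rows for $\alpha\ge1$ also hold for
the problem without reservations.}
\label{tab:results}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llcll}
\hline
Weights & $\alpha$ & Competitive ratio & Lower bound & Upper bound\\
\hline
arbitrary & $0<\alpha\le\alpha_0$ & $1+(3+2\sqrt2)\alpha$ & Thm.~\ref{thm:lbw} & Thm.~\ref{thm:ubw}\\
arbitrary & $\alpha_0<\alpha<1$ & $(\sqrt2+\sqrt\alpha)^2$ & Thm.~\ref{thm:lbw} & Thm.~\ref{thm:ubmix}\\
arbitrary & $1\le\alpha$ & $3+2\sqrt2$ & Thm.~\ref{thm:lbw} & Thm.~\ref{thm:ubw}\\
unit & $0<\alpha<1$ & in $[1+\frac{49}{16}\alpha,\ \min\{1+\frac92\alpha,\frac92\}]$ & Thm.~\ref{thm:lbu} & Thm.~\ref{thm:ubu}\\
unit & $1\le\alpha$ & in $[\frac{65}{16},\ \frac92]$ & Thm.~\ref{thm:lbu} & Thm.~\ref{thm:ubu}\\
\hline
\end{tabular}
\end{table}

From~\cite{BBF} we take the model of proportional reservation costs. Like the
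algorithms there, ours pays for postponement until a
threshold is reached. In our algorithm the payments are internal bookkeeping, so
it also applies when the model has no reservations. We use three
known ideas: bounding the optimum through the cyclomatic
number~\cite{BBF99,BG96,CGHW98}, doing so on subgraphs of small
degree~\cite{BGNR98,BFG23}, and the last step of the lower bound
in~\cite{BFG23}, which plays two disjoint solutions against each other. The
passage between the models with and without reservations in
Theorems~\ref{thm:ubw}, \ref{thm:ubu}, and~\ref{thm:lbu} also follows~\cite{BFG23}.

Section~\ref{sec:ub} contains the algorithm and all upper bounds.
Section~\ref{sec:lb} contains the lower bounds, first for unit weights and then
for arbitrary weights. Section~\ref{sec:nondel} shows when an optimal algorithm
needs both deletions and reservations, and Section~\ref{sec:further} lists open
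questions.

\subsection{Preliminaries}

An instance is a simple undirected graph $G=(V,E)$ with positive vertex
weights~$w$. Each vertex arrives together with its weight and its edges to
earlier vertices. For a function $h$ on $V$ and $U\subseteq V$, we write
$h(U)=\sum_{v\in U}h(v)$. The minimum weight of a feedback vertex set is $\opt$.

In \RFVS with factor $\alpha>0$, an algorithm may \emph{delete} or \emph{reserve}
any revealed vertices after each arrival. Neither action can be undone. We call a
vertex \emph{removed} if it is deleted or reserved. Before the next arrival, the
unremoved vertices must induce a forest. Let $S$ and $R$ be the sets of deleted
and reserved vertices when the instance ends. The algorithm then chooses any
feedback vertex set $Y\supseteq S$ and pays $w(Y)+\alpha\,w(R)$. In \DFVS,
reserving is not allowed, and the cost is $w(S)$. For unit weights, these are the
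two problems of~\cite{BFG23}.

An algorithm is \emph{$\rho$-competitive} if there is a constant $\beta$ such
that its cost never exceeds $\rho\cdot\opt+\beta$. Our upper bounds hold with
$\beta=0$, and our lower bounds hold for every~$\beta$.

The \emph{cyclomatic number} of a graph $H$ with $k$ components is
$\mu(H)=|E(H)|-|V(H)|+k$. It is the dimension of the cycle space of $H$ over
$\mathrm{GF}(2)$. We write $d_H(v)$ for the degree of $v$ in~$H$. The following
facts are standard.

\begin{lemma}\label{lem:basic}
Let $H$ be a subgraph of $G$ in which every vertex has degree at least $2$.
\begin{enumerate}
\item[(a)] If each of the cycles $C_1,\dots,C_j$ of $H$ contains a vertex that
lies on no later one, then $j\le\mu(H)$.
\item[(b)] $\sum_{v\in V(H)}(d_H(v)-2)\le2\mu(H)$.
\item[(c)] $\mu(H)\le\sum_{x\in X\cap V(H)}(d_H(x)-1)$ for every feedback vertex
set $X$ of $G$.
\end{enumerate}
\end{lemma}
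\begin{proof}
The cycles in (a) are linearly independent. The sum in (b) equals
$2(|E(H)|-|V(H)|)$. For (c), delete the vertices of $X$ from $H$ one at a time.
Deleting $x$ lowers the cyclomatic number by at most $d_H(x)-1$, and at the end
this number is~$0$.
\end{proof}

\section{Upper Bounds}\label{sec:ub}

Algorithm~\ref{alg:fee} has a parameter $g>0$. It gives every edge $e$ a
\emph{level} $\lambda(e)$, which starts at $0$ and never decreases. For
$\tau\ge0$, the \emph{layer} $H_\tau$ consists of the edges of level greater than
$\tau$ and their endpoints. Let $d_\tau(v)$ be the degree of $v$ in $H_\tau$, or
$0$ if $v$ is not in $H_\tau$. The \emph{fee} of $v$ is
\[
f(v)=\int_0^\infty\max\{d_\tau(v)-2,\,0\}\,d\tau .
\]
Thus a vertex is charged when the recorded cycles branch at it. Such a vertex
would destroy several cycles at once and is a good candidate for removal. The
algorithm postpones this removal as long as the fee is below $g\,w(v)$, and in
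the meantime it breaks cycles at their lightest vertices.

\begin{algorithm}[tb]
\caption{Postponing removals up to the fee $g\,w(v)$}
\label{alg:fee}
\begin{algorithmic}[1]
\State $F:=\emptyset$; $L:=\emptyset$
\For{each arriving vertex}
  \While{there is a cycle $C$ that avoids $F\cup L$}
    \State $m:=$ the smallest weight of a vertex on $C$
    \State $\theta:=$ the largest value in $[0,m]$ for which line~\ref{line:raise}
           leaves $f(v)\le g\,w(v)$ for all $v$ on $C$
    \State $\lambda(e):=\max\{\lambda(e),\theta\}$ for all edges $e$ of $C$\label{line:raise}
    \If{some $v$ on $C$ has $f(v)=g\,w(v)$} add one such vertex to $F$
    \Else{} among the vertices of weight $m$ on $C$, add one of largest fee to $L$\label{line:light}
    \EndIf
  \EndWhile
\EndFor
\end{algorithmic}
\end{algorithm}

The fees are continuous and nondecreasing in $\theta$, and only the fees on $C$
change. Hence $\theta$ is well defined, $f(v)\le g\,w(v)$ always holds, and
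line~\ref{line:light} is reached only with $\theta=m$. We call an iteration that
reaches this line \emph{light}. Since levels are raised along entire cycles,
every layer is a union of cycles, and Lemma~\ref{lem:basic} applies to it.

The algorithm removes the vertices of $F\cup L$. Whether they are deleted or
reserved will depend on~$\alpha$. All our bounds rest on the following lemma, in
which
\[
D=\int_0^\infty\mu(H_\tau)\,d\tau
\]
and all values are taken at the end of the instance.

\begin{lemma}\label{lem:three}
For every feedback vertex set $X$,
\[
w(L)\le D,\qquad f(V)\le2D,\qquad D\le w(X)+f(X)\le(1+g)\,w(X).
\]
\end{lemma}
\begin{proof}
Fix $\tau$ and consider the light iterations that remove a vertex of weight
greater than~$\tau$. Their cycles lie in $H_\tau$, and the vertex removed from
one of them lies on no later one. By Lemma~\ref{lem:basic}(a), at most
$\mu(H_\tau)$ vertices of $L$ have weight greater than $\tau$. Integrating over
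$\tau$ gives the first inequality. Integrating Lemma~\ref{lem:basic}(b) gives the
second.

An edge at $x$ is never raised above $w(x)$, so $x$ belongs to $H_\tau$ only for
$\tau<w(x)$. For such a layer, we write $d_\tau(x)-1=1+(d_\tau(x)-2)$.
Integrating Lemma~\ref{lem:basic}(c) now gives $D\le w(X)+f(X)$, and
$f(X)\le g\,w(X)$ holds by construction.
\end{proof}

\subsection{Upper Bound for $\alpha\le\alpha_0$ and for $\alpha\ge1$}

In these two ranges, all removed vertices are treated alike.

\begin{theorem}\label{thm:ubw}
There is a $(3+2\sqrt2)$-competitive algorithm for \DFVS, and hence for \RFVS.
For every $\alpha>0$, there is also a $(1+(3+2\sqrt2)\alpha)$-competitive
algorithm for \RFVS.
\end{theorem}
\begin{proof}
Every $v\in F$ has $f(v)=g\,w(v)$. By Lemma~\ref{lem:three},
\[
w(L)+w(F)\le D+\frac{2D}{g}\le\Bigl(1+\frac2g\Bigr)(1+g)\,\opt,
\]
which equals $(3+2\sqrt2)\,\opt$ for $g=\sqrt2$. Deleting all removed vertices
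gives the first claim. Reserving all of them and choosing an optimal feedback
vertex set at the end gives the second.
\end{proof}

\subsection{Upper Bound for $\alpha_0<\alpha<1$}

Here the two kinds of removal are treated differently.

\begin{theorem}\label{thm:ubmix}
For every $\alpha>0$, there is a $(\sqrt2+\sqrt\alpha)^2$-competitive algorithm
for \RFVS.
\end{theorem}
\begin{proof}
We delete the vertices of $F$ and reserve those of $L$. At the end, we choose
$Y=F\cup X$ for an optimal feedback vertex set $X$. By Lemma~\ref{lem:three},
\[
g\,w(F\setminus X)\le f(V)-f(X)\le 2D-f(X)\le2w(X)+f(X)\le(2+g)\,\opt .
\]
The total cost is therefore
\[
w(X)+w(F\setminus X)+\alpha\,w(L)\le\Bigl(1+\frac{2+g}{g}+\alpha(1+g)\Bigr)\opt .
\]
For $g=\sqrt{2/\alpha}$, the factor is
$2+\alpha+2\sqrt{2\alpha}=(\sqrt2+\sqrt\alpha)^2$.
\end{proof}

\subsection{Upper Bound for Unit Weights}

With unit weights, a light iteration can choose any vertex of its cycle. It can
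therefore take one for which a part of the fee has already been paid.

\begin{theorem}\label{thm:ubu}
For unit weights, there is a $9/2$-competitive algorithm for \DFVS and a
$\min\{1+9\alpha/2,\,9/2\}$-competitive algorithm for \RFVS.
\end{theorem}
\begin{proof}
We run Algorithm~\ref{alg:fee} with $g=2$. At any time, let $H$ be the union of
the cycles of all light iterations so far. Its edges have level $1$, so
$f(v)\ge d_H(v)-2$ for every vertex $v$ of $H$.

The degree $d_H(v)$ grows only in a light iteration whose cycle contains $v$, and
such an iteration ends with $f(v)<2$. Hence $H$ has maximum degree at most $3$.
Parts (a) and (c) of Lemma~\ref{lem:basic} give
\begin{equation}\label{eq:L}
|L|\le\mu(H)\le2\,\opt .
\end{equation}

Let $L_0$ be the set of vertices in $L$ whose fee is less than $1$. When such a
vertex is removed, all vertices of the current cycle $C$ have fee less than $1$,
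by the choice in line~\ref{line:light}. They all have degree $2$ in $H$, so $C$
is a component of $H$ at that time. The cycle of an earlier light iteration lies
in $H$ and differs from $C$, because it contains a vertex that was removed
earlier. It is therefore disjoint from $C$. Thus the vertices of $L_0$ come from
pairwise disjoint cycles, and
\begin{equation}\label{eq:L0}
|L_0|\le\opt .
\end{equation}

Finally, Lemma~\ref{lem:three} yields
\begin{equation}\label{eq:F}
2|F|+|L|-|L_0|\le f(V)\le2D\le6\,\opt .
\end{equation}
Adding \eqref{eq:L}, \eqref{eq:L0}, and \eqref{eq:F} gives
$2(|F|+|L|)\le9\,\opt$. As in Theorem~\ref{thm:ubw}, we either delete all removed
vertices or reserve all of them.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

We begin with a finite adversarial strategy that refutes the conjecture for unit
weights. We then give a recursive strategy for arbitrary weights that matches
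Theorems~\ref{thm:ubw} and~\ref{thm:ubmix}.

\subsection{Lower Bound for Unit Weights}

\begin{theorem}\label{thm:lbu}
For unit weights, no algorithm for \DFVS has a competitive ratio below $65/16$.
No algorithm for \RFVS has a competitive ratio below
$\min\{1+49\alpha/16,\,65/16\}$.
\end{theorem}

We first consider \DFVS. Given any algorithm, we can simulate it and act only
while there is a cycle of undeleted vertices. We then delete one vertex of this
cycle that the simulated algorithm has deleted. This never increases the cost, so
we may assume that the algorithm is \emph{lazy} in this sense. A new vertex with
at most two neighbors closes at most one cycle of undeleted vertices. A lazy
algorithm deletes exactly one vertex of this cycle, and nothing if there is no
such cycle.

The adversary uses disjoint \emph{base cycles} of length $10$. The algorithm
deletes one vertex from each, leaving a path $v_1,\dots,v_9$. A \emph{link}
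$[u,v]$ is a new vertex with exactly two neighbors $u$ and $v$, its \emph{ends},
which lie on different base cycles. A \emph{transversal} consists of one
undeleted vertex from each base cycle. It \emph{hits} a link if it contains one
of its ends. A transversal is \emph{good} if the links that it does not hit,
viewed as edges between base cycles, form a forest. A good transversal is a
feedback vertex set, because it turns each base cycle into a path and leaves each
link that it hits with at most one neighbor.

\begin{lemma}\label{lem:ring}
The adversary can build a graph from eight base cycles and some links such that
the following holds.
\begin{enumerate}
\item[(a)] The algorithm has deleted $16$ vertices.
\item[(b)] There are two disjoint good transversals.
\item[(c)] There is a \emph{free} base cycle on which one of these transversals
contains $v_8$ and neither contains $v_9$. Both vertices are undeleted and are
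not ends of links.
\end{enumerate}
\end{lemma}
\begin{proof}
The construction has three steps.

\emph{Step 1: four pairs.}
Take two base cycles with remaining paths $v_1,\dots,v_9$ and $v'_1,\dots,v'_9$,
and present the links $[v_3,v_3']$ and $[v_5,v_5']$. This closes a cycle through
$v_3,v_4,v_5,v_5',v_4',v_3'$ and the two links. By exchanging the two base cycles
and reversing the indices $1,\dots,7$ if necessary, we may assume that the
algorithm deletes $v_3'$, $v_4'$, or $[v_3,v_3']$. We name the first base cycle
$P$ and the second $Q$, and we put
\[
x=v_3,\quad p=v_4,\quad y=v_5,\qquad z=v'_5,\quad q=v_6',\quad r=v_7' .
\]
Then $x,p,y,[y,z],z,q,r$ is a path of undeleted vertices. The adversary does this
four times, and we add an index $i\in\{1,2,3,4\}$ to all names. So far, there
have been $12$ deletions.

\emph{Step 2: a long cycle.}
Present $[p_1,p_2]$, $[q_2,q_3]$, $[p_3,p_4]$, and $[q_4,q_1]$. The first three
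join different components. The last closes a cycle that consists of these four
links and the four paths $p_i,y_i,[y_i,z_i],z_i,q_i$. By symmetry, the $13$th
deletion falls under one of two cases.
\begin{itemize}
\item[] Case 1: The algorithm deletes $q_1$ or $[q_4,q_1]$.
\item[] Case 2: The algorithm deletes $z_1$, $[y_1,z_1]$, $y_1$, $p_1$, or $[p_1,p_2]$.
\end{itemize}

\emph{Step 3: three short cycles.}
Present $[x_3,x_4]$ and $[r_2,r_3]$. Then present $[x_1,x_2]$ in Case~1 and
$[r_4,r_1]$ in Case~2. A link $[x_i,x_j]$ closes a cycle with
$x_i,p_i,[p_i,p_j],p_j,x_j$, and a link $[r_i,r_j]$ closes a cycle with
$r_i,q_i,[q_i,q_j],q_j,r_j$. In both cases, the three cycles are disjoint and
avoid the first $13$ deletions. Each loses exactly one vertex, which proves~(a).

We now construct the transversals. Arrange the base cycles in the cyclic order
\[
Q_1,\ P_1,\ P_2,\ Q_2,\ Q_3,\ P_3,\ P_4,\ Q_4 .
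\]
Every link lies in one of the eight \emph{gaps} between consecutive base cycles,
as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Gap & Link on the long cycle & Second link\\
\hline
between $P_i$ and $Q_i$ & $[y_i,z_i]$ & a link with end $x_i$\\
$P_1P_2$ and $P_3P_4$ & $[p_i,p_j]$ & $[x_i,x_j]$\\
$Q_2Q_3$ and $Q_4Q_1$ & $[q_i,q_j]$ & $[r_i,r_j]$\\
\hline
\end{tabular}
\end{center}
The second link is missing in exactly one gap, namely $Q_4Q_1$ in Case~1 and
$P_1P_2$ in Case~2. A set \emph{clears} a gap if it hits all links in it. A
transversal is good if it hits a link in each of the seven gaps with two links
and clears at least one of the eight gaps.

Suppose that $[x_i,x_j]$ has been presented, where $(i,j)$ is $(1,2)$ or $(3,4)$.
Then $y_i,z_i,y_j,z_j$ are undeleted, and at most one of $x_i,p_i,p_j,x_j$ is
deleted. We claim that there are disjoint sets $A_{ij}$ and $B_{ij}$ of undeleted
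vertices with these properties:
\begin{itemize}
\item $A_{ij}$ has one vertex on each of $Q_i,P_i,P_j$, and $B_{ij}$ has one on
each of $P_i,P_j,Q_j$.
\item Both sets hit a link in each of the gaps $Q_iP_i$, $P_iP_j$, and $P_jQ_j$.
\item One of the two sets, which we may prescribe, clears a gap.
\end{itemize}
By symmetry, it suffices to prescribe $A_{ij}$. If $x_i$ is undeleted, take
$A_{ij}=\{z_i,x_i,y_j\}$, which clears $Q_iP_i$, and let $B_{ij}$ consist of
$y_i$, $z_j$, and an undeleted one of $p_j,x_j$. If $x_i$ is deleted, take
$A_{ij}=\{z_i,p_i,x_j\}$, which clears $P_iP_j$, and $B_{ij}=\{y_i,p_j,z_j\}$.
This proves the claim.

If $r_i$ is the end of a link, let $t_i$ be an undeleted one of $q_i,r_i$. In
Case~1, we prescribe that $B_{34}$ clears a gap, take $v_8$ from $Q_1$, and put
\[
A=A_{12}\cup A_{34}\cup\{t_2,q_4\},\qquad
B=B_{12}\cup B_{34}\cup\{t_3,v_8\}.
\]
Both sets hit a link in every gap with two links, and $A$ clears $Q_4Q_1$
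through~$q_4$.

In Case~2, we prescribe that $A_{34}$ clears a gap. Let $u$ be an undeleted one
of $y_1,z_1$, and take $v_8$ from the one of $P_1,Q_1$ that does not contain $u$.
Put
\[
A=A_{34}\cup\{u,v_8,y_2,t_2,t_4\},\qquad
B=B_{34}\cup\{t_1,x_1,p_2,z_2,t_3\}.
\]
Again both sets hit a link in every gap with two links, and $B$ clears $P_1P_2$
through~$p_2$.

In both cases, $A$ and $B$ are disjoint good transversals, which proves~(b). No
$v_8$ or $v_9$ is the end of a link or lies on a cycle closed in Steps 1 to~3, so
(c) holds as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbu}]
The adversary builds two disjoint graphs by Lemma~\ref{lem:ring}. We combine
their transversals into disjoint sets $A$ and $B$ of size $16$ such that $A$
contains $v_8$ on the first free cycle and $B$ contains $v_8'$ on the second. The
adversary presents $[v_8,v_8']$ and $[v_9,v_9']$. This closes a cycle through
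these four vertices and the two links, and it forces a $33$rd deletion. If $v_8$
is deleted, we replace it by $v_9$ in $A$. If $v_8'$ is deleted, we replace it by
$v_9'$ in $B$. Each of $A$ and $B$ hits one of the two new links, so both are good
transversals of the whole graph. They are still disjoint, and they avoid all $33$
deleted vertices.

We finish as in~\cite{BFG23}. For all $a\in A$ and $b\in B$, the adversary
presents $33$ new vertices adjacent to exactly $a$ and $b$. Both $A$ and $B$
remain feedback vertex sets. If some such pair $a,b$ is undeleted afterwards,
then at least $32$ of its new common neighbors are deleted, for a total of at
least $65$ deletions. Otherwise, one of the two sets is deleted entirely, say~$A$.
The adversary then attaches to each $b\in B$ a triangle with two new vertices.
The set $B$ is still a feedback vertex set. Each of the $16$ disjoint triangles
contains a deleted vertex, for a total of at least $33+16+16=65$ deletions.

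In either case, the optimum is $16$, since there are $16$ disjoint base cycles.
Repeating the construction $n$ times on new vertices forces $65n$ deletions while
$\opt=16n$. This proves the bound for \DFVS.

For \RFVS, the removed vertices form a valid solution for \DFVS, so the adversary
can force $|S|+|R|\ge65n$ with $\opt=16n$. For $\alpha\ge1$, the cost is at least
$65n$. For $\alpha<1$, we use $|Y|\ge\opt$ and $|Y|\ge|S|$ to obtain
\[
|Y|+\alpha|R|\ge(1-\alpha)\,\opt+\alpha(|S|+|R|)\ge\Bigl(1+\frac{49}{16}\alpha\Bigr)\opt .
\qedhere
\]
\end{proof}

\subsection{Tight Lower Bound for Arbitrary Weights}

\begin{theorem}\label{thm:lbw}
No algorithm for \RFVS has a competitive ratio below
\[
\rho^*=\min\bigl\{1+(3+2\sqrt2)\alpha,\ (\sqrt2+\sqrt\alpha)^2,\ 3+2\sqrt2\bigr\}.
\]
No algorithm for \DFVS has a competitive ratio below $3+2\sqrt2$.
\end{theorem}

An algorithm for \DFVS, or for \RFVS with $\alpha>1$, is also an algorithm for
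$\alpha=1$ with no greater cost. We may therefore assume $\alpha\le1$. For a
contradiction, fix a $\rho$-competitive algorithm with additive constant $\beta$,
where $1\le\rho<\rho^*$, and let $\eta=\rho^*-\rho$.

A \emph{thread} of length $k$ and weight $b$ is a path of $k$ new vertices, each
of weight $b$. It is \emph{cut} if it contains a removed vertex. The adversary
starts with threads that are closed into disjoint cycles. Every later thread is
\emph{attached} to two older vertices by joining its first vertex to one and its
last vertex to the other. A set $X$ \emph{covers} such a thread if it contains a
vertex of the thread or one of the two vertices to which it is attached.

If $X$ meets every initial cycle and covers every later thread, then $X$ is a
feedback vertex set. Indeed, any cycle runs through the whole of the most recent
thread that it meets, and through the vertices to which this thread is attached.

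The adversary builds such a set $X$ along with the graph. At the very end, it
will force $X\subseteq Y$. To keep track of the costs, we classify each vertex by
the first action taken on it and define
\[
(c(v),r(v))=
\begin{cases}
(0,1)&\text{if $v$ is unremoved,}\\
(\alpha,1)&\text{if $v$ was removed by reserving it,}\\
(1,0)&\text{if $v$ was removed by deleting it.}
\end{cases}
\]
The \emph{balance} of $v$ is $c(v)w(v)$ if $v\notin X$, and it is
$(c(v)+r(v)-\rho)w(v)$ if $v\in X$. Later actions of the algorithm never lower
the balance of a vertex. If $X\subseteq Y$, then the cost of the algorithm minus
$\rho\,w(X)$ is at least the sum of all balances.

We call $\delta\in\mathbb R$ \emph{attainable} if there are constants $k\ge3$ and
$C\ge0$ with the following property. At any point of the construction, let any
number $n$ of cut threads of length $k$ and of any common weight $b$ be given.
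Then the adversary can attach finitely many new threads and decide which vertices
of the given and the new threads belong to $X$ such that
\begin{itemize}
\item $X$ meets every given thread and covers every new thread, and
\item the total balance of the given and the new threads is at least $-(\delta n+C)b$.
\end{itemize}
The value $\rho$ is attainable, by putting one vertex of each given thread into
$X$. Every value above an attainable one is attainable. The next lemma lets us go
down.

\begin{lemma}\label{lem:step}
If $\delta>0$ is attainable, then so is $\delta-\eta/2$.
\end{lemma}
\begin{proof}
Let $\delta$ be attainable with constants $k'$ and $C'$. We choose
\[
\kappa=\min\Bigl\{\frac{\eta}{4(\delta+\alpha)},\frac\alpha\delta\Bigr\},\qquad
\text{an integer }K\ge2+\frac{4(\delta+\alpha)}{\delta^2\kappa},\qquad
\varepsilon=\frac{\eta}{8K\rho}.
\]
Let $n$ cut threads of length $K+1$ be given. We measure all weights in units of
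their weight~$b$. On each given thread, we set aside one removed vertex and call
the other $K$ vertices \emph{candidates}.

In a \emph{duel} between two unremoved candidates, the adversary keeps attaching
threads of length $k'$ and weight $\varepsilon$ to both of them until at least one
of them is removed. While both are unremoved, at most one of these threads can be
uncut, since two uncut ones would form a cycle. Every duel ends, for otherwise the
cost would grow without bound while $\opt$ stays below the total weight present
before the duel. At its end, at most two of its threads are uncut. We classify
the threads of a duel as cut or uncut at that moment. Each duel removes a
candidate, so there are at most $nK$ duels.

The \emph{load} $\ell(v)$ of a candidate is $\varepsilon$ times the number of cut
threads in its duels. Its \emph{excess} is
\[
e(v)=\ell(v)-2c(v)/\delta\ \ge\ -2/\delta .
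\]
The excess no longer changes once $v$ is removed. A removed candidate is
\emph{ripe} if $e(v)\ge-\kappa$. Since $\kappa<2\alpha/\delta$, a ripe candidate
has taken part in a duel.

\emph{Phase 1: duels within a thread.}
The adversary treats the given threads one after another. As long as the current
thread has two unremoved candidates and no ripe one, two of its unremoved
candidates duel. If the previous duel on this thread left a participant
unremoved, this participant is one of the two. When the duels on thread $i$ stop,
we name two distinct candidates $x_i$ and $y_i$.
\begin{enumerate}
\item[(i)] If there is a ripe candidate, it took part in the last duel. We call it
$x_i$ and its opponent $y_i$. Every other candidate has load $0$ or is removed
and not ripe, so its excess is at most $0$ from now on.
\item[(ii)] Otherwise, at most one candidate is unremoved. We call it $y_i$,
choosing arbitrarily if there is none, and let $x_i$ be any other candidate. The
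remaining $K-2$ candidates have excess below $-\kappa$.
\end{enumerate}
In both cases, $x_i$ is removed.

\emph{Phase 2: duels between threads.}
As long as two of $y_1,\dots,y_n$ are unremoved, two such vertices duel. In the
end, at most one $y_i$ is unremoved. The duels of this phase form a forest on
$y_1,\dots,y_n$, because the earliest duel on a cycle would have removed a vertex
that duels again. We color this forest properly with two colors. From now on,
$c$, $r$, $\ell$, and $e$ denote the values at the end of Phase~2.

\emph{Choosing $X$.}
Given a color, let $s_i=y_i$ if $y_i$ has this color and $e(y_i)>0$, and let
$s_i=x_i$ otherwise. No two of $s_1,\dots,s_n$ have met in a duel, and at most one
of them is unremoved. Let $E_i$ be the total excess of the candidates of thread
$i$, and define
\[
\sigma_i=(\delta+\alpha)\,e(s_i)-\tfrac\delta2E_i,\qquad
\Psi_i=-\tfrac\delta2\bigl(E_i-e(x_i)-e(y_i)\bigr)\ge0 .
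\]
If $e(y_i)\le0$, then $\sigma_i\ge\Psi_i+(\frac\delta2+\alpha)e(x_i)$ for both
colors. If $e(y_i)>0$, then the mean of $\sigma_i$ over the two colors is
$\Psi_i+\frac\alpha2(e(x_i)+e(y_i))$. So the mean is always at least
\[
\Psi_i+(\delta+\alpha)\min\{e(x_i),0\}.
\]
In case (i), this is at least $-(\delta+\alpha)\kappa\ge-\eta/4$. In case (ii), it
is at least $(K-2)\delta\kappa/2-2(\delta+\alpha)/\delta\ge0$. Hence the adversary
can fix a color for which
\begin{equation}\label{eq:sigma}
\sum_{i=1}^n\sigma_i\ge-n\eta/4 .
\end{equation}
It puts $s_1,\dots,s_n$ into $X$, together with one vertex of each uncut new
thread. The cut new threads that are attached to some $s_i$ are now covered. To
all other cut new threads, taken as one family, it applies the strategy that
attains~$\delta$.

\emph{The balance.}
Sums over $v$ range over all candidates. The given threads have balance at least
\[
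n\alpha+\sum_vc(v)+\sum_i\bigl(r(s_i)-\rho\bigr).
\]
The uncut new threads have balance at least $-2nK\rho\varepsilon=-n\eta/4$. The
number of cut new threads is $\frac12\sum_v\ell(v)/\varepsilon$. Since no two
$s_i$ have met, exactly $\Lambda/\varepsilon$ of them are attached to some $s_i$,
where $\Lambda=\sum_i\ell(s_i)$. Each of these has balance at least
$\alpha\varepsilon$. The cut new threads and everything added by the strategy for
$\delta$ therefore have balance at least
\[
\alpha\Lambda-\delta\Bigl(\tfrac12\sum_v\ell(v)-\Lambda\Bigr)-C'\varepsilon .
\]
We add the three contributions and substitute $\ell(v)=e(v)+2c(v)/\delta$. The
total balance is at least
\begin{equation}\label{eq:total}
\sum_{i=1}^n(\sigma_i+\pi_i-\rho)-\frac{n\eta}4-C'\varepsilon,
\qquad\text{where }\ \pi_i=\alpha+r(s_i)+2c(s_i)\Bigl(1+\frac\alpha\delta\Bigr).
\end{equation}
For $a>0$ we have $a/\delta\ge2\sqrt a-\delta$. Thus
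\begin{align*}
\pi_i&=1+3\alpha+2\alpha^2/\delta\ \ge\ 1+(3+2\sqrt2)\alpha-\delta
&&\text{if $s_i$ was removed by reserving it,}\\
\pi_i&=2+\alpha+2\alpha/\delta\ \ge\ (\sqrt2+\sqrt\alpha)^2-\delta
&&\text{if $s_i$ was removed by deleting it.}
\end{align*}
In both cases, $\pi_i-\rho\ge\eta-\delta$. For the at most one unremoved $s_i$, we
still have $\pi_i-\rho\ge-\rho\ge\eta-\delta-\rho^*$. By \eqref{eq:sigma} and
\eqref{eq:total}, the total balance is at least
\[
-(\delta-\eta/2)\,n-(\rho^*+C'\varepsilon).
\]
So $\delta-\eta/2$ is attainable with $k=K+1$ and $C=\rho^*+C'\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbw}]
By Lemma~\ref{lem:step}, the infimum of the attainable values cannot be
nonnegative. So some $\delta<0$ is attainable, say with constants $k$ and $C$.
Choose $n$ with $-\delta n-C>\beta$. The adversary presents $n$ threads of length
$k$ and weight $1$, each closed into a cycle. The algorithm must cut all of them.
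The adversary then plays the strategy that attains $\delta$ and obtains a feedback
vertex set $X$ for which the total balance exceeds~$\beta$.

Finally, it attaches to each $x\in X$ a triangle with two new vertices of weight
greater than $\rho\,w(X)+\beta$. The set $X$ remains a feedback vertex set. If the
final solution $Y$ contains one of these heavy vertices, its weight alone exceeds
$\rho\,w(X)+\beta$. Otherwise $X\subseteq Y$, and the cost exceeds
$\rho\,w(X)+\beta$ by the bound on the balance. Since $\opt\le w(X)$, both cases
contradict $\rho$-competitiveness.
\end{proof}

\section{Nondeleting Algorithms}\label{sec:nondel}

For the simple knapsack problem, an optimal algorithm can do without one of its
options in a part of the range of $\alpha$~\cite{BBF}. The same happens here. Call
an algorithm for \RFVS \emph{nondeleting} if it only reserves until the instance
ends.

\begin{theorem}\label{thm:nondel}
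For arbitrary weights and every $\alpha>0$, the best competitive ratio of a
nondeleting algorithm is $1+(3+2\sqrt2)\alpha$.
\end{theorem}
\begin{proof}
The second algorithm of Theorem~\ref{thm:ubw} is nondeleting. Conversely, a
$\rho$-competitive nondeleting algorithm satisfies
$\opt+\alpha\,w(R)\le\rho\cdot\opt+\beta$. Deleting the vertices that it reserves
gives a $((\rho-1)/\alpha)$-competitive algorithm for \DFVS. By
Theorem~\ref{thm:lbw}, we have $(\rho-1)/\alpha\ge3+2\sqrt2$.
\end{proof}

Early deletions are therefore unnecessary exactly for $\alpha\le\alpha_0$. By
Theorem~\ref{thm:lbw} for \DFVS, reservations are unnecessary exactly for
$\alpha\ge1$. In between, every optimal algorithm uses both options.

\section{Further Work}\label{sec:further}

The exact ratio for unit weights remains open between $65/16$ and $9/2$. We have
not tried to optimize the construction in Lemma~\ref{lem:ring}. Both of our
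adversaries react to the choices of the algorithm, so their bounds do not apply to
randomized algorithms against an oblivious adversary, and it would be interesting
to know how much randomization helps. One may also ask whether the fees of
Algorithm~\ref{alg:fee} can be adapted to other obstructions of unbounded size,
such as all subgraphs that contain a fixed planar minor.

\end{document}
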